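\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Self-similar sets and Lipschitz graphs: a short proof]{Large subsets of self-similar sets on Lipschitz graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davey, Ghinassi, and Wilson proved that a one-dimensional planar self-similar set with the open set condition meets some Lipschitz graph in a set of dimension at least $1-\eps$, with an explicit bound on the Lipschitz constant.
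We give a short proof of this theorem, including the bound.
Self-similarity yields one inequality for the largest Hausdorff content that a graph in a given direction can capture, and averaging that inequality over all directions produces a good one.
The proof needs no reduction to a uniform system and no ergodic theorem, and it works in every dimension and codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the classical work of Besicovitch, a planar Borel set of positive and finite length splits into two parts.
The rectifiable part is covered, up to a null set, by countably many Lipschitz graphs, and the purely unrectifiable part meets each such graph in zero length; see \cite{Fal86, Mat95}.
A set of zero length may still have large Hausdorff dimension, and this led Davey, Ghinassi, and Wilson \cite{DGW24} to the following problem.

\begin{question}\label{mainQ}
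Given a purely unrectifiable set $E\subseteq\R^2$ of positive and finite length, how close to $1$ can $\dim(E\cap\Gamma)$ be when $\Gamma$ is a Lipschitz graph?
\end{question}

They answered Question \ref{mainQ} for attractors of iterated function systems with the open set condition: dimension at least $1-\eps$ is attained by a graph whose Lipschitz constant is at most $b_1\exp(b_2\eps^{-1}\log\eps^{-1})$.
The purpose of this article is to give a simpler proof of that result, which is stated below as Theorem \ref{mainthm}.

The difficulty lies in the rotations, since different pieces of the attractor see a fixed direction at different angles.
The proof in \cite{DGW24}, which is the only earlier one we know, builds on the method of Peres and Shmerkin \cite{PS09}.
It passes to a subsystem whose maps share one linear part, and tracks the scale, the measure, and the regularity constant of that subsystem.
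It then applies the discrete projection theorem of \cite{PS09}, selects a direction with the maximal ergodic theorem, and constructs a Cantor set whose dimension is estimated separately.
For systems without rotations, \cite{DGW24} gives a different argument, based on Mattila's lower bound for Favard length \cite{Mat90}.
Earlier, F\"assler and Orponen \cite{FO14} had shown that rotation-free self-similar sets in $\R^3$ have large subsets on which a given projection is biLipschitz.

We replace these steps by an extremal argument.
Let $V(\theta)$ be the largest Hausdorff content, measured at a fixed resolution, of a subset of the attractor that lies on a graph of controlled slope over the direction $\theta$.
Gluing scaled copies of nearly extremal sets shows that $V(\theta)$ is either large or at least a weighted sum of rotated copies of $V$.
The average of $\log V$ does not change under rotation, so the rotations cancel in Jensen's inequality.
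What remains shows that $V$ cannot be small everywhere, and a limit of nearly extremal sets lies on the required graph.
The only result on self-similar sets that we use is Hutchinson's classical theorem, Proposition \ref{hutchinson}.

Several ingredients are borrowed.
Lemma \ref{countLemma} is a discrete form of Kaufman's averaging argument \cite{Kau68}, close to the estimates in \cite{Mat90} and \cite[Proposition 7]{PS09}.
Choosing pieces with separated projections and repeating inside each piece is the strategy of \cite{PS09, DGW24}; Peres and Shmerkin credit it to Moreira.
We choose the pieces by the random-ordering proof of the Caro--Wei bound \cite{AS16}, whose weighted form appears in \cite{STY03}.
Invariance under rotations is also central to the projection theorem of Hochman and Shmerkin \cite{HS12}, and integrating a truncated recursion is in the spirit of Garsia's proof of the maximal ergodic theorem \cite{Gar65}.
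The contribution here is the function $V$ and the way it is averaged.

\subsection{Organization of the article}

Section \ref{Section:prelim} contains the definitions and the statement of the theorem.
In Section \ref{Section:graph}, we define $V$ and show that a lower bound on its supremum gives a graph.
In Section \ref{Section:planar}, we prove that lower bound and deduce the theorem.
Section \ref{Section:higher} is not needed for the planar result.
It extends the theorem to higher dimensions and codimensions, a possibility raised in \cite{DGW24}.

\subsection{Notation}

We write $\Ha^s$ for Hausdorff measure, $\dim$ for Hausdorff dimension, and $B(x,t)$ for a closed ball.
Directions are unit vectors $\theta\in\Sp$, the vector $\theta^\perp$ is $\theta$ turned through a right angle, and $\sigma$ is the uniform probability measure on $\Sp$.
The constants implicit in $\lesssim$ depend only on the iterated function system.

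\section{Preliminaries on Iterated Function Systems}\label{Section:prelim}

\begin{definition}[IFS and the open set condition]
An \textbf{iterated function system (IFS)} on $\R^d$ is a finite list of maps $f_j(x)=r_jA_jx+z_j$, $1\le j\le N$, with $0<r_j<1$, $A_j\in O(d)$, and $z_j\in\R^d$.
Its \textbf{attractor} is the unique non-empty compact set $C$ with $C=\bigcup_j f_j(C)$.
The \textbf{open set condition} holds if, for some non-empty open set $U$, the sets $f_j(U)$ are pairwise disjoint subsets of $U$.
\end{definition}

For a word $w=(j_1,\dots,j_n)$, we put $f_w=f_{j_1}\circ\dots\circ f_{j_n}$ and $C_w=f_w(C)$.
The map $f_w$ has ratio $r_w=r_{j_1}\cdots r_{j_n}$ and orthogonal part $A_w=A_{j_1}\cdots A_{j_n}$.

\begin{proposition}[Hutchinson \cite{Hut81}; see {\cite[Theorem 4.14]{Mat95}}]\label{hutchinson}
Let $C$ be the attractor of an IFS with the open set condition, and let $\alpha=\dim C>0$.
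Then $0<\Ha^\alpha(C)<\infty$, the sets $f_j(C)$ pairwise intersect in $\Ha^\alpha$-null sets, and $\Ha^\alpha(C\cap B(x,t))\lesssim t^\alpha$ for all $x\in C$ and $t>0$.
\end{proposition}

As in \cite{DGW24}, a graph may be taken over any direction.

\begin{definition}[Lipschitz graphs]
A \textbf{Lipschitz graph} is a set $\Gamma=\{t\theta+g(t)\theta^\perp: t\in\R\}$, where $\theta\in\Sp$ and $g\colon\R\to\R$ is Lipschitz.
We write $\Lip(\Gamma)$ for the Lipschitz constant of $g$.
\end{definition}

\begin{theorem}[Lipschitz graph theorem, {\cite[Theorem 2.10]{DGW24}}]\label{mainthm}
Let $C\subseteq\R^2$ be the attractor of an IFS with the open set condition, and suppose that $\dim C=1$.
There are constants $b_1,b_2$ such that, for each $\eps>0$, some Lipschitz graph $\Gamma$ satisfies
\[
\dim(C\cap\Gamma)\ge1-\eps
\qquad\text{and}\qquad
\Lip(\Gamma)\le b_1\exp\left(b_2\,\eps^{-1}\log\eps^{-1}\right).
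\]
\end{theorem}

\begin{remark}[The constants]
Our proof allows any $b_2>1$, with $b_1=1$ once $\eps$ is sufficiently small.
In \cite{DGW24}, the value of $b_2$ is $20N$ in general and at least $\log(4N/\max_j r_j)$ for rotation-free systems.
That article also gives explicit graphs with better bounds for the 4-corner Cantor set, which we do not reprove.
\end{remark}

Dilations preserve the hypotheses and the conclusion, so we assume that $\diam C=1$.
In the next two sections, $C$ is as in Theorem \ref{mainthm}, and we fix
\[
\eps\in(0,1),\qquad s=1-\eps,\qquad \delta\in(0,\tfrac12].
\]
The graph will have Lipschitz constant at most $\delta^{-1}$, and $\delta$ is chosen at the end.

\section{Graph Construction by Compactness}\label{Section:graph}

\begin{definition}[Admissible sets and their content]
A non-empty finite set $F\subseteq C$ is \textbf{$\theta$-admissible} if
\begin{equation}\label{admissible}
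|\theta\cdot(x-y)|>\delta|x-y|\qquad\text{for all distinct }x,y\in F.
\end{equation}
For $\eta\in(0,1)$, the \textbf{content of $F$ at resolution $\eta$} is
\[
h_\eta(F)=\inf\sum_i\max\{\diam U_i,\eta\}^s,
\]
where the infimum is over finite covers $\{U_i\}$ of $F$.
We set
\[
V_\eta(\theta)=\sup\{h_\eta(F): F\text{ is $\theta$-admissible}\}.
\]
\end{definition}

Single points are admissible and $\diam C=1$, so $\eta^s\le V_\eta\le1$.
For a fixed finite set $F$, condition \eqref{admissible} is open in $\theta$, so $V_\eta$ is lower semicontinuous.
In particular, $\log V_\eta$ is a bounded Borel function.

\begin{proposition}[Passing to the limit]\label{limitProp}
Suppose that there is $c>0$ with $\sup_\theta V_\eta(\theta)>c$ for every $\eta\in(0,1)$.
Then some Lipschitz graph $\Gamma$ satisfies $\Lip(\Gamma)\le\delta^{-1}$ and $\Ha^s(C\cap\Gamma)\ge c$.
\end{proposition}

\begin{proof}
For $n\ge2$, choose $\theta_n$ and a $\theta_n$-admissible set $F_n$ with $h_{1/n}(F_n)>c$.
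The non-empty compact subsets of $C$ form a compact space in the Hausdorff metric.
Hence, along a subsequence, $\theta_n\to\theta$ and $F_n$ converges to a compact set $F\subseteq C$.

By \eqref{admissible}, we have $|\theta\cdot(x-y)|\ge\delta|x-y|$ for all $x,y\in F$.
Thus $g(\theta\cdot x)=\theta^\perp\cdot x$, for $x\in F$, defines a $\delta^{-1}$-Lipschitz function on a compact subset of $\R$.
Extend $g$ affinely across the bounded gaps and by constants on the two remaining rays.
Its graph $\Gamma$ contains $F$.

A finite open cover $\{U_i\}$ of $F$ also covers $F_n$ for all large $n$ in the subsequence, so $\sum_i\max\{\diam U_i,1/n\}^s>c$.
Letting $n\to\infty$ gives $\sum_i(\diam U_i)^s\ge c$.
Since $F$ is compact and $\Ha^s$ can be computed with open covers, $\Ha^s(F)\ge c$.
\end{proof}

\section{The Planar Case}\label{Section:planar}

We cut $C$ into pieces of size about $\delta$.
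Let $W$ be the finite set of words $w$ such that $r_w\le\delta$ and no proper prefix of $w$ has this property.
Then $r_w\gtrsim\delta$ for $w\in W$, and the pieces $C_w$, $w\in W$, cover $C$.
No word in $W$ is a prefix of another, so by Proposition \ref{hutchinson} the pieces pairwise intersect in $\Ha^1$-null sets.
As $\Ha^1(C_w)=r_w\Ha^1(C)$, it follows that
\begin{equation}\label{sumOne}
\sum_{w\in W}r_w=1.
\end{equation}
Fix a point $x_w\in C_w$ for each $w\in W$.
Call $v,w\in W$ \textbf{$\theta$-neighbors} if $|\theta\cdot(x_v-x_w)|\le3\delta$, and let $m_w(\theta)\ge1$ be the number of $\theta$-neighbors of $w$, including $w$ itself.

\subsection{Counting neighbors}

\begin{lemma}[Few neighbors on average]\label{countLemma}
There is a constant $c_0$, depending only on the IFS, such that $\int m_w\,d\sigma\le c_0\log\delta^{-1}$ for every $w\in W$.
\end{lemma}

\begin{proof}
Let $t\ge\delta$.
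If $|x_v-x_w|\le t$, then $C_v\subseteq B(x_w,2t)$.
Each piece has measure $\gtrsim\delta$ and the overlaps are null, so Proposition \ref{hutchinson} shows that there are $\lesssim t/\delta$ such words $v$.
Moreover, for $z\ne0$ and $a>0$,
\begin{equation}\label{angle}
\sigma\{\theta:|\theta\cdot z|\le a\}=\tfrac2\pi\arcsin\left(\min\{1,a/|z|\}\right)\le a/|z|.
\end{equation}
The words with $|x_v-x_w|\le\delta$ therefore contribute $\lesssim1$ to the integral.
For $i\ge0$, there are $\lesssim2^i$ words with $2^i\delta<|x_v-x_w|\le2^{i+1}\delta$, and by \eqref{angle} each contributes at most $3\cdot2^{-i}$.
Only indices with $2^i\delta<1$ occur, and there are $\lesssim\log\delta^{-1}$ of them.
\end{proof}

\subsection{Gluing admissible sets}

\begin{lemma}[Self-similarity inequality]\label{glueLemma}
For all $\eta\in(0,1)$ and $\theta\in\Sp$,
\[
V_\eta(\theta)\ge\min\left\{\delta^s,\ \sum_{w\in W}\frac{r_w^s\,V_\eta(A_w^{-1}\theta)}{m_w(\theta)}\right\}.
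\]
\end{lemma}

\begin{proof}
For each $w\in W$, let $F_w$ be any $A_w^{-1}\theta$-admissible set.
Order $W$ uniformly at random, and keep the words that come first among their $\theta$-neighbors.
No two kept words are $\theta$-neighbors, and $w$ is kept with probability $1/m_w(\theta)$.
Taking expectations, we find a non-empty set $I\subseteq W$, no two of whose words are $\theta$-neighbors, with
\begin{equation}\label{caroWei}
\sum_{w\in I}r_w^s\,h_\eta(F_w)\ge\sum_{w\in W}\frac{r_w^s\,h_\eta(F_w)}{m_w(\theta)}.
\end{equation}

We claim that $F=\bigcup_{w\in I}f_w(F_w)$ is $\theta$-admissible.
Two points of the same set $f_w(F_w)$ satisfy \eqref{admissible} because $f_w$ is a similarity and $\theta\cdot A_wz=(A_w^{-1}\theta)\cdot z$.
If instead $x\in f_v(F_v)$ and $y\in f_w(F_w)$ for distinct $v,w\in I$, then
\begin{equation}\label{separated}
|\theta\cdot(x-y)|\ge|\theta\cdot(x_v-x_w)|-2\delta>\delta\ge\delta|x-y|.
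\end{equation}

Now let $\{U_i\}$ be a finite cover of $F$.
If some $U_i$ has diameter greater than $\delta$, the sum defining $h_\eta(F)$ is at least $\delta^s$.
Otherwise, by \eqref{separated}, each $U_i$ meets at most one of the sets $f_w(F_w)$, $w\in I$.
Those that meet $f_w(F_w)$ pull back to a cover of $F_w$, and
\[
\max\{\diam U_i,\eta\}\ge r_w\max\{\diam f_w^{-1}(U_i),\eta\},
\]
so together they contribute at least $r_w^s\,h_\eta(F_w)$.
Therefore
\[
V_\eta(\theta)\ge h_\eta(F)\ge\min\Big\{\delta^s,\ \sum_{w\in I}r_w^s\,h_\eta(F_w)\Big\}.
\]
Apply \eqref{caroWei}, and then take the supremum over the sets $F_w$.
\end{proof}

\subsection{Finding a good direction and building the graph}

\begin{proposition}[Existence of a good direction]\label{directionProp}
Suppose that
\begin{equation}\label{deltaChoice}
\delta^{-\eps}>c_0\log\delta^{-1}.
\end{equation}
Then for every $\eta\in(0,1)$ there is $\theta\in\Sp$ with $V_\eta(\theta)\ge\delta^s$.
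\end{proposition}

\begin{proof}
Write $V=V_\eta$, and suppose that $V<\delta^s$ everywhere.
Then the minimum in Lemma \ref{glueLemma} is always its second term, so
\begin{equation}\label{ratio}
1\ge\sum_{w\in W}r_w^s\,\frac{V(A_w^{-1}\theta)}{V(\theta)\,m_w(\theta)}\qquad\text{for all }\theta\in\Sp.
\end{equation}
Since $A_w$ preserves $\sigma$, the functions $\log V(A_w^{-1}\theta)$ and $\log V(\theta)$ have the same finite integral.
Two applications of Jensen's inequality now give
\[
\int\frac{V(A_w^{-1}\theta)}{V(\theta)\,m_w(\theta)}\,d\sigma(\theta)
\ge\exp\left(-\int\log m_w\,d\sigma\right)
\ge\left(\int m_w\,d\sigma\right)^{-1}.
\]
Integrate \eqref{ratio}, and use Lemma \ref{countLemma}, the bound $r_w^s\ge\delta^{-\eps}r_w$, and \eqref{sumOne}.
We obtain
\begin{equation}\label{final}
1\ge\sum_{w\in W}r_w^s\left(\int m_w\,d\sigma\right)^{-1}\ge\frac{\delta^{-\eps}}{c_0\log\delta^{-1}},
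\end{equation}
which contradicts \eqref{deltaChoice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix any $b_2>1$ and take $\delta=\eps^{b_2/\eps}$.
Condition \eqref{deltaChoice} becomes $\eps^{-b_2}>c_0b_2\,\eps^{-1}\log\eps^{-1}$.
Choose $\eps_0\in(0,1)$ so that this inequality and $\delta\le\frac12$ hold for all $\eps\le\eps_0$.
For such $\eps$, Proposition \ref{directionProp} lets us apply Proposition \ref{limitProp} with $c=\delta^s/2$.
We get a Lipschitz graph $\Gamma$ with
\[
\Ha^{1-\eps}(C\cap\Gamma)>0
\qquad\text{and}\qquad
\Lip(\Gamma)\le\delta^{-1}=\exp\left(b_2\,\eps^{-1}\log\eps^{-1}\right).
\]
For $\eps_0<\eps<1$, use the graph obtained for $\eps_0$, and for $\eps\ge1$, use a line through a point of $C$.
The theorem follows with $b_1=\eps_0^{-b_2/\eps_0}$.
\end{proof}

\section{The Higher-Dimensional Case}\label{Section:higher}

The proof never uses that rotations of the plane commute, so it carries over to $\R^d$.
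Let $G(d,k)$ be the space of $k$-dimensional subspaces of $\R^d$.
A $k$-dimensional Lipschitz graph is a set $\{x+g(x):x\in\theta\}$, where $\theta\in G(d,k)$ and $g\colon\theta\to\theta^\perp$ is Lipschitz.

\begin{theorem}[Lipschitz graphs in any dimension]
Let $C\subseteq\R^d$ be the attractor of an IFS with the open set condition, and let $\alpha=\dim C>0$.
Fix $1\le k<d$ and $b_2>1$, and put $\beta=\min\{\alpha,k\}$.
For all sufficiently small $\eps>0$, there is a $k$-dimensional Lipschitz graph $\Gamma$ with
\[
\dim(C\cap\Gamma)\ge\beta-\eps
\qquad\text{and}\qquad
\Lip(\Gamma)\le\exp\left(b_2\,\eps^{-1}\log\eps^{-1}\right).
\]
\end{theorem}

\begin{proof}
Take $s=\beta-\eps>0$, and let $\theta$ range over the compact space $G(d,k)$, with its $O(d)$-invariant probability measure $\sigma$.
Replace $|\theta\cdot z|$ throughout by $|P_\theta z|$, where $P_\theta$ is the orthogonal projection onto $\theta$.
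Since $|P_\theta A_wz|=|P_{A_w^{-1}\theta}\,z|$, Lemma \ref{glueLemma} holds with the same proof.
So does Proposition \ref{limitProp}, once $g$ is extended by Kirszbraun's theorem: a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant.

Only the counting changes.
By Proposition \ref{hutchinson}, we have $\sum_{w\in W}r_w^\alpha=1$, and for $t\ge\delta$ there are $\lesssim(t/\delta)^\alpha$ words $v\in W$ with $|x_v-x_w|\le t$.
In place of \eqref{angle}, we use the bound $\sigma\{\theta:|P_\theta z|\le a\}\lesssim(a/|z|)^k$ from \cite[Lemma 3.11]{Mat95}.
The $i$th annulus in the proof of Lemma \ref{countLemma} then contributes $\lesssim2^{i(\alpha-k)}\le\delta^{\beta-\alpha}$.
Hence
\[
\int m_w\,d\sigma\le c_0\,\delta^{\beta-\alpha}\log\delta^{-1},
\qquad\text{while}\qquad
\sum_{w\in W}r_w^s\ge\delta^{s-\alpha}=\delta^{\beta-\alpha}\,\delta^{-\eps}.
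\]
The factors $\delta^{\beta-\alpha}$ cancel in \eqref{final}, so Proposition \ref{directionProp} remains valid.
We conclude as before by taking $\delta=\eps^{b_2/\eps}$.
\end{proof}

\end{document}
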